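\documentclass[twoside]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\real}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\df}{\partial}
\newcommand{\Hu}{{\cal H}^1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\prf}{\noindent{\sc Proof.-- }}
\newcommand{\bstep}[2]{\medskip\noindent{\sc Step #1.-- }{\it #2}\medskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE LOCAL MINIMALITY

\vspace{.2cm}

OF RECTILINEAR TRIPLE JUNCTIONS

\vspace{.2cm}

FOR THE MUMFORD-SHAH FUNCTIONAL}

\vspace{.5cm}

Claude. Autonomous unpublished manuscript

\vspace{.7cm}

\begin{minipage}[t]{11cm}
{\footnotesize\noindent
{\bf Abstract.} We give a short proof of a theorem of Mora: a critical point
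of the Mumford-Shah functional which jumps across three segments forming angles
of $2\pi/3$, is $C^2$ in each closed sector, and has three distinct limits at
the vertex, minimizes the functional near the vertex among all functions with
the same boundary values. The calibration is given by one explicit formula, and
is checked by means of two quadratic inequalities.}
\end{minipage}
\end{center}

\section{Introduction}

For a bounded open set $U\subset\real^2$ with Lipschitz boundary, the
homogeneous form of the functional of Mumford and Shah \cite{MS} is
$$F(v,U):=\int_U|\nabla v|^2\,dx+\Hu(S_v\cap U),\qquad v\in SBV(U).$$
Here $\nabla v$ is the approximate gradient of $v$ and $S_v$ is its approximate
discontinuity set; our notation follows \cite{AFP}. A function $u$ is called a
{\it Dirichlet minimizer\/} in $U$ if $F(u,U)\leq F(v,U)$ whenever $v\in SBV(U)$
and the traces of $u$ and $v$ on $\df U$ agree.

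A Dirichlet minimizer with a piecewise smooth jump set satisfies the Euler
conditions: it is harmonic off the jump set, it has zero normal derivative on
either side of each arc, the curvature of each arc equals the jump of
$|\nabla u|^2$, and arcs can meet only in threes, at equal angles. As $F$ is
not convex, one can hope for a converse only in small domains.

Results of this kind were first obtained by the calibration method of Alberti,
Bouchitt\'e, and Dal Maso \cite{ABD1,ABD2}, who treated, among other examples,
the triple junction with three constant values. The converse was proved for a
straight jump set in \cite{DMM}, for an analytic arc in \cite{MM}, and for a
rectilinear triple junction by Mora \cite{Mora}. For regular jump sets, Bonacini
and Morini \cite{BM} later found another approach, through the second variation.
For triple junctions the second variation was studied by Cristoferi \cite{Cri},
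who obtained minimality among competitors whose jump set is a small
$W^{2,\infty}$ deformation of the given one. To our knowledge, the original
proof of Mora's theorem has so far been the only one.

The purpose of this paper is to give a simpler proof of that theorem
\cite[Theorem~1.1]{Mora}, which we state as follows.

\begin{thm}\label{main}
Divide the disc $\Omega:=B(0,1)$ into the three sectors
$$A_i:=\Big\{(r\cos\theta,r\sin\theta):\ 0<r<1,\
\tfrac{2\pi}{3}(2-i)<\theta<\tfrac{2\pi}{3}(3-i)\Big\},\qquad i=0,1,2,$$
and put $S_{ij}:=\ol{A_i}\cap\ol{A_j}$ for $i\neq j$. Suppose that $u=u_i$ in
$A_i$, where $u_i\in C^2(\ol{A_i})$ is harmonic in $A_i$ and has zero normal
derivative on $\df A_i\cap\Omega$. Suppose also that $|\nabla u_i|=|\nabla u_j|$
on $S_{ij}$ for $i\neq j$, and that $u_0(0)<u_1(0)<u_2(0)$. Then, for all
sufficiently small $r>0$, the function $u$ is a Dirichlet minimizer in
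$B(0,r)$, and it is the only one with its boundary values.
\end{thm}

In \cite{Mora} a divergence free field on $U{\times}\real$ is assembled from
several pieces, which are matched by solving transport equations. The
constraint on its vertical integrals is then checked by computing Hessian
matrices region by region. The construction rests on the fact that each $u_i$ is
symmetric or antisymmetric in its sector, and the two cases are handled
separately.

We write down instead the vertical primitive $\Phi$ of the horizontal part of a
calibration; see (\ref{Phi}). In terms of $\Phi$ there is no differential
equation to solve, only two inequalities to satisfy. The main point is the
choice of three piecewise quadratic fields $\xi_i$ (Lemma~\ref{lmxi}), which
leave room in both inequalities at once. This room absorbs all the terms
produced by the functions $u_i$, so rough Lipschitz bounds on these terms
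suffice, and no symmetry of $u_i$ is needed. The only results we quote are the
chain rule and the Gauss-Green formula in $SBV$.

Several ingredients come from earlier work. Lemma~\ref{calib} is the calibration
principle of \cite{ABD1,ABD2}, written in the classical language of null
Lagrangians. The vectors $a_i$ below form the paired calibration of the triple
junction \cite{Bra,LM}. Primitives which are quadratic in the vertical variable
near the graph of $u$ are already implicit in \cite{DMM,MM,Mora}. The use of
fields whose divergence has a sign instead of vanishing is the idea of the
sub-calibrations of \cite{DP}. Paired calibrations which lose length away from
the interfaces, at the cost of a nonzero divergence, are used in
\cite{FHLS1,FHLS2}.

Section~2 contains the minimality criterion and the consequences of the Euler
conditions that we need. In Section~3 we define the calibration, and in
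Section~4 we prove the two inequalities.

\section{Preliminary results}

Let $U$ be a disc with outer normal $n$, and let
$T(s):=\max\{-1,\min\{s,1\}\}$. We use the following standard facts (see
\cite[Sections~3.8--3.10 and 4.1]{AFP}). If $w\in SBV(U)$, then
$T(w)\in SBV(U)$, and $\nabla T(w)$ equals $\nabla w$ a.e.\ on $\{|w|<1\}$ and
$0$ a.e.\ elsewhere. The bounded functions in $SBV(U)$ form an algebra, which
contains the Lipschitz functions and in which $\nabla$ obeys the Leibniz rule.
Finally, for $W\in SBV(U;\real^2)$,
\begin{equation}\label{GG}
\int_{\df U}W\cdot n\,d\Hu=\int_U\dive W\,dx
+\int_{S_W}(W^+-W^-)\cdot\nu_W\,d\Hu,
\end{equation}
where $W^\pm$ are the one-sided limits of $W$ and the unit normal $\nu_W$
points to the side of $W^+$. Here and below, $\dive W$ is the trace of the
{\it approximate\/} gradient $\nabla W$.

\begin{lm}\label{calib}
Let $u\in SBV(U)$ with $F(u,U)<\infty$, let $c\in\real$, and let
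$\Phi:\ol U{\times}\real\to\real^2$ be a Lipschitz map such that
$W_v(x):=\Phi(x,v(x))$ belongs to $SBV(U;\real^2)$ for every $v\in SBV(U)$.
Assume that
\begin{description}
\item[(a)] $\displaystyle\int_{\df U}W_u\cdot n\,d\Hu=c|U|+\Hu(S_u\cap U)$;
\item[(b)] for every $v\in SBV(U)$ we have
$\dive W_v\leq c+|\nabla v|^2-|\nabla u|^2$ a.e.\ in $U$, with strict inequality
a.e.\ on $\{v\neq u\}$;
\item[(c)] $|\Phi(x,z)-\Phi(x,z')|\leq1$ for all $x\in U$ and $z,z'\in\real$.
\end{description}
Then $F(u,U)<F(v,U)$ for every $v\in SBV(U)$ which has the trace of $u$ on
$\df U$ and is not equal to $u$ almost everywhere.
\end{lm}

\prf
We may assume $F(v,U)<\infty$. Since $\Phi$ is Lipschitz, it preserves
approximate limits, one-sided limits, and traces. Thus $S_{W_v}\subset S_v$, the
one-sided limits of $W_v$ are $\Phi(x,v^\pm(x))$ at $\Hu$-a.e.\ $x\in S_v$, and
$W_v$ has the same trace as $W_u$. By (a), (\ref{GG}), (b), and (c),
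\begin{align*}
c|U|+\Hu(S_u\cap U)&=\int_{\df U}W_v\cdot n\,d\Hu\\
&<c|U|+\int_U\big(|\nabla v|^2-|\nabla u|^2\big)\,dx+\Hu(S_v\cap U),
\end{align*}
which is the assertion. \qed

We call such a map $\Phi$ a {\it calibration\/} for $u$. The corresponding
divergence free field of \cite{ABD1,ABD2} is
$(\df_z\Phi,\ c-|\nabla u|^2-\dive_x\Phi)$; we shall not need it.

\medskip

From now on $u$ is as in Theorem~\ref{main}. Let $a_i$ be the vector of length
$1/\sqrt3$ which points into $A_i$ along its bisector. Then $a_0+a_1+a_2=0$.
For $i\neq j$ the vector $\nu_{ij}:=a_i-a_j$ is the unit normal to $S_{ij}$
pointing into $A_i$, and
\begin{equation}\label{anu}
a_i\cdot\nu_{ij}=\tfrac12,\qquad a_j\cdot\nu_{ij}=-\tfrac12.
\end{equation}
To measure how far $x\in\Omega$ is from $A_i$ we use the piecewise linear
function
$$d_i(x):=\max_k\,(a_k-a_i)\cdot x.$$
For $x\in\ol{A_k}$ the maximum is attained at the index $k$. Hence $d_i$
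vanishes exactly on $\ol{A_i}$, and
\begin{equation}\label{dprop}
0\leq d_i\leq|x|,\qquad \nu_{ij}\cdot x=d_j-d_i.
\end{equation}
Moreover,
\begin{equation}\label{dist}
\dist(x,S_{ij})\leq2(d_i+d_j).
\end{equation}
Indeed, if $k$ is the third index, $S_{ij}$ has direction $\tau:=-\sqrt3\,a_k$,
so the distance is at most $|\nu_{ij}\cdot x|+\max\{-\tau\cdot x,0\}$. The first
term is at most $d_i+d_j$ by (\ref{dprop}). So is the second, because
$d_i+d_j\geq(2a_k-a_i-a_j)\cdot x=-\sqrt3\,\tau\cdot x$.

The next lemma is the only place where the Euler conditions on the $u_i$ are
used.

\begin{lm}\label{ext}
There are a disc $B\subset\Omega$ centred at $0$, extensions
$u_i\in C^2(\ol B)$ of the functions $u_i|_{A_i\cap B}$, divergence free fields
$\sigma_i\in C^1(\ol B;\real^2)$, and a constant $C$ such that, for $i\neq j$,
\begin{align}
|\sigma_i\cdot\nu_{ij}|&\leq C(d_i+d_j)&&\text{in $B$},\label{e1}\\
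|\sigma_i-\nabla u_i|^2+\big||\nabla u|^2-|\nabla u_i|^2\big|
&\leq C|x|\,d_i&&\text{a.e.\ in $B$}.\label{e2}
\end{align}
\end{lm}

\prf
Since $A_i$ is convex, $u_i$ has a harmonic conjugate
$\psi_i\in C^2(\ol{A_i})$, with $\nabla u_i=(\df_2\psi_i,-\df_1\psi_i)$. Extend
$u_i$ and $\psi_i$ in any way to $C^2$ functions on a small closed disc $\ol B$.
(For instance, turn the sector into a quadrant by a linear map, and apply the
classical reflection $f(-s):=6f(s)-8f(2s)+3f(3s)$ in each variable in turn.) The
extensions need not be harmonic. Put $\sigma_i:=(\df_2\psi_i,-\df_1\psi_i)$.
This field is divergence free in $B$ and equals $\nabla u_i$ on
$\ol{A_i}\cap B$.

By the hypotheses, the three Lipschitz functions
$$\sigma_i\cdot\nu_{ij},\qquad\sigma_i-\nabla u_i,\qquad
|\nabla u_j|-|\nabla u_i|$$
vanish on $S_{ij}\cap B$. By (\ref{dist}) their moduli are at most $C(d_i+d_j)$
in $B$. This gives (\ref{e1}). Next, $\nabla u_i(0)=0$ for each $i$, since this
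vector is orthogonal to the normals to both sides of $A_i$. Hence
$|\nabla u_j|+|\nabla u_i|\leq C|x|$. In $A_j\cap B$, $j\neq i$, we have
$\nabla u=\nabla u_j$ and $d_j=0$, so the left-hand side of (\ref{e2}) is at
most a constant times $d_i^2+|x|d_i\leq2|x|d_i$. In $A_i\cap B$ it is zero. \qed

\section{Construction of the calibration}

The constant fields $a_i$ satisfy $\dive a_i=0$ and $(a_i-a_j)\cdot\nu_{ij}=1$.
We first modify $a_i$ outside $A_i$ so as to turn both identities into
inequalities with a definite margin.

\begin{lm}\label{lmxi}
The Lipschitz fields
$$\xi_i(x):=\big(1-5d_i(x)^2\big)\,a_i-2d_i(x)\,x,\qquad x\in\Omega,$$
satisfy $|\xi_i-a_i|\leq5|x|d_i$, and
\begin{align}
\dive\xi_i&=-d_i\quad\text{a.e.},\label{xi1}\\
(\xi_i-\xi_j)\cdot\nu_{ij}&\leq1-\tfrac12(d_i^2+d_j^2)\quad
\text{for $i\neq j$}.\label{xi2}
\end{align}
\end{lm}

\prf
The first bound follows from $d_i\leq|x|$ and $5/\sqrt3<3$. In $A_i$ both sides
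of (\ref{xi1}) vanish. In $A_k$, $k\neq i$, we have $d_i=\nu_{ki}\cdot x$, so
$\nabla d_i\cdot a_i=-\frac12$ and $\nabla d_i\cdot x=d_i$. Therefore
$\dive\xi_i=5d_i-2d_i-4d_i=-d_i$. Finally, by (\ref{anu}) and (\ref{dprop}),
$$(\xi_i-\xi_j)\cdot\nu_{ij}=1-\tfrac52(d_i^2+d_j^2)+2(d_i-d_j)^2
=1-\tfrac12(d_i^2+d_j^2)-4d_id_j,$$
and $d_id_j\geq0$. \qed

The construction depends on one small parameter $\eps>0$. We set
$$U:=B(0,\eps^3),\qquad c:=2\eps^{-2},$$
and take $\eps$ so small that $\ol U\subset B$ and $|u_i-u_j|>2\eps$ on $\ol U$
for $i\neq j$. This is possible because the values $u_i(0)$ are distinct. From
now on $C$ denotes constants which depend only on the functions in
Lemma~\ref{ext}, and not on $\eps$.

For $x\in\ol U$ and $|t|\leq1$ let
$$Z_i(x,t):=\xi_i(x)+2\eps t\,\sigma_i(x)+\eps^{-2}x.$$
Since $|x|\leq\eps^3$, we have
\begin{equation}\label{Za}
|Z_i(x,t)-a_i|\leq C\eps.
\end{equation}
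The calibration is
\begin{equation}\label{Phi}
\Phi(x,z):=\sum_{i=0}^2(1-t_i^2)\,Z_i(x,t_i),\qquad\text{where }\
t_i:=T\Big(\frac{z-u_i(x)}{\eps}\Big).
\end{equation}
At each point at most one $t_i$ lies in $(-1,1)$, so at most one summand is
nonzero. Thus, as $z$ increases, $\Phi(x,z)$ travels from $0$ to a point close
to $a_i$ and back, for $i=0,1,2$ in turn. The term $2\eps t\sigma_i$ gives
$\df_z\Phi=2\nabla u$ on the graph of $u$. The term $\eps^{-2}x$ is small, but
its large divergence compensates in (b) for the derivative of the factor
$1-t_i^2$. It does no harm in (c), because it is the same for all $i$.

The map $\Phi$ is Lipschitz. If $v\in SBV(U)$, then $W_v$ is a polynomial, with
Lipschitz coefficients, in the bounded $SBV$ functions $T((v-u_i)/\eps)$, so
$W_v\in SBV(U;\real^2)$.

In $A_i\cap U$ we have $W_u=a_i+\eps^{-2}x$. Hence $\dive W_u=c$, and the normal
jump of $W_u$ across $S_{ij}$ is $(a_i-a_j)\cdot\nu_{ij}=1$. Condition (a)
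follows from (\ref{GG}).

\section{Proof of conditions (b) and (c)}

\bstep{1}{Condition {\rm(b)} holds for all small $\eps$.}

\noindent
Let $v\in SBV(U)$, and evaluate the $t_i$ at $z=v(x)$. The $i$-th summand of
$W_v$ has zero approximate gradient a.e.\ on $\{|t_i|=1\}$. So, a.e.\ on the set
where $|t_0|=|t_1|=|t_2|=1$, we have $\dive W_v=0<c-|\nabla u|^2$ if $\eps$ is
small, and (b) holds there with strict inequality.

Now fix $i$ and work a.e.\ on the set $\{|t_i|<1\}$. Write $t:=t_i$,
$Z_i:=Z_i(x,t)$, and $p:=\nabla v-\nabla u_i=\eps\nabla t$. By (\ref{xi1}) and
$\dive\sigma_i=0$,
$$\dive W_v=(1-t^2)(c-d_i+2\sigma_i\cdot p)-\frac{2t}{\eps}\,Z_i\cdot p.$$
Subtracting $|\nabla v|^2-|\nabla u_i|^2=2\nabla u_i\cdot p+|p|^2$, we get
\begin{align*}
\dive W_v-|\nabla v|^2+|\nabla u_i|^2&=(1-t^2)(c-d_i)+2b\cdot p-|p|^2\\
&\leq(1-t^2)(c-d_i)+|b|^2,
\end{align*}
where
$$b:=(\sigma_i-\nabla u_i)-\frac t\eps\,(Z_i+\eps t\sigma_i).$$
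Since $|a_i|^2=\frac13$, (\ref{Za}) gives $|Z_i+\eps t\sigma_i|^2\leq\frac12$
for small $\eps$, and therefore
$$|b|^2\leq2|\sigma_i-\nabla u_i|^2+\eps^{-2}t^2.$$
Using (\ref{e2}) and $c=2\eps^{-2}$, we conclude that
$$\dive W_v-c-|\nabla v|^2+|\nabla u|^2\leq
-(\eps^{-2}-d_i)\,t^2-(1-C|x|)\,d_i.$$
As $d_i\leq|x|\leq\eps^3$, the right-hand side is at most $-\frac12(t^2+d_i)$
when $\eps$ is below a threshold independent of $v$. This quantity is negative
unless $t=d_i=0$, that is, unless $v(x)=u_i(x)$ and $x\in\ol{A_i}$. At almost
every such point $v=u$. \qed

\bstep{2}{Condition {\rm(c)} holds for all small $\eps$.}

\noindent
Fix $x\in U$. Every value of $\Phi(x,\cdot)$, including $0$, has the form
$(1-t^2)Z_i(x,t)$ with $|t|\leq1$. So we must show that
$$D:=(1-t^2)Z_i(x,t)-(1-s^2)Z_j(x,s)$$
satisfies $|D|\leq1$ for all $i,j$ and all $s,t\in[-1,1]$. If $i=j$, then
$|D|\leq1/\sqrt3+C\eps<1$ by (\ref{Za}).

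Let $i\neq j$, and put $\nu:=\nu_{ij}$ and
$\rho:=(t^2+s^2+d_i^2+d_j^2)^{1/2}$. The term $\eps^{-2}x$ cancels in
$Z_i(x,t)-Z_j(x,s)$, so $D=\nu+E$ with $E=E_1+E_2+E_3$, where
\begin{gather*}
E_1:=(\xi_i-a_i)-(\xi_j-a_j),\qquad E_2:=2\eps(t\sigma_i-s\sigma_j),\\
E_3:=s^2Z_j(x,s)-t^2Z_i(x,t).
\end{gather*}
We estimate $E_1$ by Lemma~\ref{lmxi}, $E_2$ by (\ref{e1}), and $E_3$ by
(\ref{anu}) and (\ref{Za}):
\begin{align*}
\nu\cdot E_1&\leq-\tfrac12(d_i^2+d_j^2),&|E_1|&\leq C\eps\rho,\\
\nu\cdot E_2&\leq C\eps(|t|+|s|)(d_i+d_j),&|E_2|&\leq C\eps\rho,\\
\nu\cdot E_3&\leq-\big(\tfrac12-C\eps\big)(t^2+s^2),&
|E_3|&\leq\big(\tfrac1{\sqrt3}+C\eps\big)(t^2+s^2).
\end{align*}
The left column gives $2\nu\cdot E\leq-(1-C\eps)\rho^2$. Since $t^2+s^2$ is at
most $2$ and at most $\rho^2$, it is at most $\sqrt2\,\rho$, and the right
column gives $|E|^2\leq(\frac23+C\eps)\rho^2$. Hence, for small $\eps$,
$$|D|^2=1+2\nu\cdot E+|E|^2\leq1-\big(\tfrac13-C\eps\big)\rho^2\leq1,$$
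as required. \qed

\noindent{\sc Conclusion.-- }
For every sufficiently small $\eps$ the map (\ref{Phi}) satisfies (a), (b), and
(c) in $U=B(0,\eps^3)$. Lemma~\ref{calib} now yields Theorem~\ref{main}, with
$r=\eps^3$. \qed

\end{document}
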